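# Critical Dimension for Reentrant Synchronization of Phase-coupled Oscillators with Distance-dependent Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** By exact stability analysis we determine when synchrony is reentrant for identical Kuramoto oscillators that interact at finite speed. Simulations on the square lattice have indicated that distance-dependent delay removes reentrance. We show that this is a low-dimensional effect. In dimensions $d\le2$, for every norm and every bounded coupling that does not increase with distance, synchrony is unstable once the phase lags are large. In three dimensions it can return infinitely often. For the coupling profile $(1-r)_+^\alpha$ this happens if and only if $d\ge2\alpha+3$. For all-to-all coupling with taxicab distance, in the limit of a large lattice, we obtain the two-dimensional stability boundary at every coupling strength and prove that there is no reentrance. In every higher dimension we find all the reentrant windows at weak coupling: one for $d=3$, and about $0.29\,d$ for large $d$.

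## I. MODEL SUMMARY

### A. The Kuramoto model with delay

The Kuramoto model [1,2] is the standard description of how flashing insects, firing neurons or applauding spectators reach a common rhythm. For identical oscillators whose signals take time to arrive, it reads

$$\dot\theta_i(t)=\omega+\frac KN\sum_{j=1}^N\sin\big(\theta_j(t-\tau_{ij})-\theta_i(t)\big),\qquad \omega,K>0. \tag{1}$$

When $\tau_{ij}\equiv\tau$, a synchronized state $\theta_i=\Omega t$ is stable exactly when $\cos\Omega\tau>0$ [3,4]. At weak coupling, synchrony is therefore lost and regained repeatedly as $\tau$ grows. This is called reentrance.

Delays proportional to distance were treated as phase shifts by Crook *et al.* [5], and were simulated with all-to-all coupling by Zanette [6]. Trojanowski and Longa [7] integrated (1) on a periodic square lattice with taxicab distance. They observed no reentrance, and attributed this to the spread of phase lags among the connections. Jeong, Ko and Moon [8] conjectured that, in a plane with finite coupling range, synchrony requires the largest phase lag to stay below a threshold.

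Sethia, Sen and Atay [9] derived the characteristic equation on a ring. They found numerically that only the lowest branch is stable, and that it loses stability through a real root. More recent work treats wave patterns with phase lags [10,11] and stability computations for given delay networks [12]. To our knowledge, the dependence of reentrance on dimension has not been established.

### B. Introducing dimension and coupling range

We place a continuum of oscillators on the torus $\mathbb R^d/(\ell\mathbb Z)^d$, with signal speed $v$:

$$\partial_t\theta(x,t)=\omega+K\int P(y)\sin\big(\theta(x+y,t-\|y\|/v)-\theta(x,t)\big)\,dy. \tag{2}$$

Here $\|\cdot\|$ is any norm, and $P(y)=W(\|y\|)\mathbf 1_V(y)$ has integral one. The profile $W\ge0$ is bounded and non-increasing. The set $V\subset[-\ell/2,\ell/2]^d$ is a symmetric convex neighborhood of the origin. Two cases are singled out.

* The **taxicab model** has $\ell=2$, $V=[-1,1]^d$, constant $W$ and $\|y\|=\sum_j|y_j|$. Its mean delay is $\tau=d/(2v)$. For $d=2$ it is the large-lattice limit of the model of [7].
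* The **finite-range model** has the Euclidean norm, $\ell\ge2$, the unit ball as $V$, and $W(r)\propto(1-r)^\alpha$ for $r<1$, with $\alpha\ge0$.

Put $\kappa=\Omega/v$ and $\gamma=K/v$. The state $\theta=\Omega t$ solves (2) when

$$\omega/v=\kappa+\gamma S(\kappa),\qquad S(\kappa)=\int P(y)\sin(\kappa\|y\|)\,dy. \tag{3}$$

For wave vectors $q\in(2\pi/\ell)\mathbb Z^d$ define

$$G_q(w)=\int P(y)e^{-w\|y\|}\cos(q\cdot y)\,dy,\qquad C_q(z)=\tfrac12\big[G_q(z-i\kappa)+G_q(z+i\kappa)\big],$$

and let $R_q(\kappa)=C_q(0)=\operatorname{Re}G_q(-i\kappa)$. As in [9], a perturbation $e^{vzt+iq\cdot x}$ solves the linearized equation when

$$\Delta_q(z):=z/\gamma+R_0-C_q(z)=0. \tag{4}$$

We call the state *unstable* if some root has $\operatorname{Re}z>0$. We call it *stable* if $R_0>0$ and the only root with $\operatorname{Re}z\ge0$ is a simple root $z=0$ of $\Delta_0$, which represents a global phase shift. The condition $R_0>0$ damps short waves, because $C_q\to0$ as $|q|\to\infty$. Equation (4) is even in $\kappa$, so we take $\kappa\ge0$ in the proofs.

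## II. ANALYSIS AND RESULTS

We use the following test throughout.

**Lemma.** *(a) If $R_q>R_0$ for some $q$, in particular if $R_0<0$, the state is unstable for every $\gamma$. (b) If $R_0>0$ and $R_q<R_0$ for all $q\ne0$, it is stable for small $\gamma$.*

*Proof.* In case (a), $\Delta_q(0)<0$ and $\Delta_q(z)\to+\infty$ along the positive axis, so there is a positive root.

In case (b), $\delta=\inf_{q\ne0}(R_0-R_q)$ is positive. Let $\bar s=\int P\|y\|\,dy$. In the half-plane $\operatorname{Re}z\ge0$, all roots satisfy $|z|\le2\gamma$, and $|C_q(z)-R_q|\le\bar s|z|$. On this half-disc, $\operatorname{Re}\Delta_q\ge\delta-2\gamma\bar s$ for $q\ne0$, and $|\Delta_0(z)/z|\ge1/\gamma-\bar s$. Both bounds are positive for small $\gamma$. ∎

### A. The critical dimension

Write

$$\beta=\alpha+1,\qquad \nu=(d-1)/2,\qquad \chi=\cos(\kappa-\pi\beta/2).$$

The condition $d\ge2\alpha+3$ is the same as $\nu\ge\beta$.

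**Theorem 1.**

*(a) Take any model (2) with $d\le2$, or the finite-range model with $d<2\alpha+3$. There is a $\kappa_0$, independent of $\omega$, $K$ and $v$, such that every synchronized state with $|\kappa|>\kappa_0$ is unstable. In particular, for $K<\omega$ no synchronized state is stable when $1/v>\kappa_0/(\omega-K)$.*

*(b) Take the finite-range model with $d\ge2\alpha+3$. Let $c_*=2^{-\alpha-2}$ if $d=2\alpha+3$, and $c_*=0$ otherwise. Fix $K<\omega$ and $\eta>0$. For all sufficiently small $v$, a synchronized state is stable if $\chi\ge c_*+\eta$ and unstable if $\chi\le-\eta$.*

*(c) In case (b), stable synchronized states exist at arbitrarily large delay. If $\alpha>0$, or if $\alpha=0$ and $K<\pi\omega/(2d)$, there are also arbitrarily large delays at which all synchronized states are unstable. Synchrony is then reentrant infinitely often.*

The simplest example of (c) is uniform coupling within a ball in three dimensions.

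The theorem reflects a competition between two effects. Signals from the interior of the coupling range nearly cancel, and its edge acts as a uniform delay of strength $\kappa^{-\beta}$. A perturbation whose wavelength matches that of the signal is amplified with strength $\kappa^{-\nu}$.

*Proof of (a).* We first show that in every model (2) there is a $c>0$ with

$$\sup_qR_q(\kappa)\ge c\,\kappa^{-\nu}\quad\text{for large }\kappa. \tag{5}$$

The test function is a wave confined to a thin tube, adapted from Knapp's example in Fourier restriction theory [13].

Inscribe the largest centered Euclidean ball in the unit ball of the norm. At a point of contact the two balls have the same supporting hyperplane. This gives linear coordinates $y=(s,p)\in\mathbb R\times\mathbb R^{d-1}$ in which

$$|s|\le\|y\|\le\sqrt{s^2+|p|^2}.$$

Let $T=\{0\le s\le s_0,\ |p|\le\delta\kappa^{-1/2}\}$. For small $s_0$, $\delta$ and $\kappa\ge1$, we have $P\ge w_0>0$ on $T-T$. For $y,y'\in T$,

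$$0\le\kappa\big(\|y-y'\|-|s-s'|\big)\le2\delta^2/|s-s'|.$$

The $R_q$ are the eigenvalues of convolution with $P(y)\cos(\kappa\|y\|)$. The Rayleigh quotient of $e^{i\kappa s}\mathbf 1_T$ therefore gives

$$\sup_qR_q\ge|T|\Big\langle w_0\cos^2\kappa(s-s')-W(0)\min\Big(2,\frac{2\delta^2}{|s-s'|}\Big)\Big\rangle,$$

where the average is over $s,s'\in[0,s_0]$. The average of $\cos^2$ equals $\frac12+\frac12|\langle e^{2i\kappa s}\rangle|^2\ge\frac12$. The average of the subtracted term does not depend on $\kappa$ and tends to zero with $\delta$. Fixing a small $\delta$ proves (5), since $|T|\propto\kappa^{-\nu}$.

By the Lemma, it remains to show that $R_0=o(\kappa^{-\nu})$. Along each ray from the origin, $r^{d-1}P$ has uniformly bounded variation. Integration by parts gives $R_0=O(1/\kappa)$, which settles $d\le2$.

In the finite-range model, with $B$ the beta function,

$$G_0(w)=\frac1{B(d,\beta)}\int_0^1(1-r)^\alpha r^{d-1}e^{-wr}dr.$$

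For non-real $w$, deform $[0,1]$ into the rays $r=t/w$ and $r=1+t/w$, $t\ge0$. The first ray contributes $O(|w|^{-d})$ to the integral. The second contributes $e^{-w}(-w)^{-\beta}\int_0^\infty t^\alpha(1+t/w)^{d-1}e^{-t}dt$. Hence, uniformly for non-real $w$ with $\operatorname{Re}w\ge-1$ and $|w|\ge1$,

$$G_0(w)=Ae^{-w}(-w)^{-\beta}+O\big(|w|^{-\beta-1}+|w|^{-d}\big),\qquad A=\frac{\Gamma(\beta)}{B(d,\beta)}. \tag{6}$$

Thus $R_0=o(\kappa^{-\nu})$ when $\beta>\nu$. The last assertion of (a) follows from $\Omega\ge\omega-K$.

*Proof of (b).* Now $1\le\beta\le\nu<d$. By (6), $R_0=A\kappa^{-\beta}(\chi+o(1))$, so the Lemma gives the instability statement. For stability we need estimates of $C_q$ that are uniform in $q$.

*Long waves.* Polar coordinates give $G_q(w)=\langle G_0(w-iq\cdot n)\rangle$, averaged over unit vectors $n$. Let $\Lambda(|q|)=\langle e^{iq\cdot n}\rangle$. For small $\varepsilon$, $|q|\le\varepsilon\kappa$ and bounded $z$ with $\operatorname{Re}z\ge-1$, Eq. (6) gives

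$$\kappa^\beta C_q(z)/A=\chi\,\Lambda(|q|)\,e^{-z}+O(\varepsilon)+o(1). \tag{7}$$

The term $O(\varepsilon)$ is absent for $q=0$.

*Short waves.* The standard Bessel asymptotics [13] state that, for $x>0$,

$$\Lambda(x)=Dx^{-\nu}\cos(x-\pi\nu/2)+O(x^{-\nu-1}),\qquad D=2^\nu\Gamma(\nu+\tfrac12)/\sqrt\pi.$$

Put $\Psi(w)=\int_0^1(1-r)^\alpha r^\nu e^{-wr}dr$. For $\operatorname{Re}w\ge0$ we obtain

$$G_q(w)=\frac{D}{2B(d,\beta)|q|^\nu}\sum_\pm e^{\mp i\pi\nu/2}\Psi(w\mp i|q|)+O(|q|^{-\nu-1}). \tag{8}$$

In this half-plane $|\Psi|\le B(\nu+1,\beta)$ and $\Psi(w)=O(1/|w|)$.

Let $|q|\ge\varepsilon\kappa$, and let $z$ be bounded with $\operatorname{Re}z\ge0$. Then $C_q(z)$ contains the four terms $\Psi(z\pm i\kappa\pm i|q|)$. All four are $o(1)$ unless $\big||q|-\kappa\big|\le\sqrt\kappa$. In that case $|q|/\kappa\to1$, and two of them are still $o(1)$. Therefore

$$\frac{\kappa^\beta|C_q(z)|}{A}\le\kappa^{\beta-\nu}\left[\frac{D\,B(\nu+1,\beta)}{2\Gamma(\beta)}+o(1)\right]=c_*+o(1). \tag{9}$$

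For $\nu=\beta$, the last step uses the duplication formula $\Gamma(2\beta+1)=4^\beta\Gamma(\beta+\frac12)\Gamma(\beta+1)/\sqrt\pi$.

*Confinement of the roots.* Suppose that stability fails along a sequence $v\to0$ with $\chi\ge c_*+\eta$. Since $\Omega\ge\omega-K$, we have $\kappa\to\infty$. Hence $S\to0$, $\gamma/\kappa\to K/\omega$, and eventually $R_0>0$.

Let $z$ be an offending root, so that $\operatorname{Re}z\ge0$. Then

$$|z|\le|z+\gamma R_0|=\gamma|C_q(z)|\le\gamma\le\mu\kappa$$

for a fixed $\mu<1$. In this region $C_q(z)=O(\kappa^{-\beta})$ uniformly in $q$. This follows from (6) when $|q|\le(1-\mu)\kappa/2$, and from (8) otherwise. Hence $|z|=O(\kappa^{1-\beta})=O(1)$, so (7) and (9) apply.

*Modes $q\ne0$.* Equation (4) implies $R_0\le|C_q(z)|$. Let $\Lambda_*=\sup_{x\ge2\pi/\ell}|\Lambda(x)|$, which is less than one. Then

$$\chi\le\max\{\chi\Lambda_*+O(\varepsilon),\,c_*\}+o(1).$$

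This is impossible if $\varepsilon$ is small compared with $\eta(1-\Lambda_*)$.

*The mode $q=0$.* Here $z$ is a root of $\Delta_0(z)/z$. The error in (7) is analytic, so by Cauchy's estimate its derivative is also $o(1)$ for $\operatorname{Re}z\ge0$. Hence

$$b+\chi\,\frac{1-e^{-z}}z\to0,\qquad b=\frac{\kappa^\beta}{A\gamma}.$$

The number $b$ is bounded away from zero, and this relation also bounds it above. Along a subsequence we get exact equality in the limit, with $b,\chi>0$ and $\operatorname{Re}z\ge0$. This requires $z\ne0$ and $|bz+\chi|=\chi|e^{-z}|\le\chi$, which is impossible. (This last comparison of moduli is the uniform-delay argument of [4].)

*Proof of (c).* Choose $\kappa=\pi\beta/2+2\pi m$ and $v=(\omega-KS(\kappa))/\kappa$. Then (3) holds and $\chi=1$, so the state is stable for large integers $m$.

By (3) and (6), every synchronized state satisfies

$$|\kappa-\omega/v|\le(K/\omega+o(1))A\kappa^{-\alpha}.$$

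This bound tends to zero if $\alpha>0$, and to $dK/\omega<\pi/2$ if $\alpha=0$. At $\omega/v=\pi\beta/2+(2m+1)\pi$ with $m$ large, every synchronized state therefore has $\chi\le-\eta$ for a fixed $\eta>0$. ∎

### B. The square lattice: exact phase boundary

In the taxicab model $q=\pi k$ with $k\in\mathbb Z^d$, and we label modes by $k$. The signs and order of the entries of $k$ do not matter. We have $G_k(-i\kappa)=\prod_jg_{k_j}$, where

$$g_n=\int_0^1e^{i\kappa u}\cos(\pi nu)\,du=\frac{2\kappa e^{i\kappa/2}}{\kappa^2-\pi^2n^2}\times\begin{cases}\sin(\kappa/2),&n\text{ even},\\ i\cos(\kappa/2),&n\text{ odd}.\end{cases} \tag{10}$$

The Fourier series of $e^{i\kappa|u|}$ converges absolutely. Evaluating it at $u=0$ gives $\sum_kR_k=1$, so some $R_k$ is positive. By the Lemma, in any dimension,

$$R_0\le0\ \text{ implies instability.} \tag{11}$$

For $d=2$, where $\kappa=\Omega\tau$ and $\gamma=K\tau$,

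$$R_0+iS=e^{i\kappa}\,\frac{2(1-\cos\kappa)}{\kappa^2},\qquad R_{(1,0)}=\frac{2\sin^2\kappa}{\pi^2-\kappa^2}.$$

On $(0,\pi/2]$, the difference $R_0-R_{(1,0)}$ has the sign of the decreasing function $(\pi^2-2\kappa^2)\cos\kappa-\kappa^2$. Let $a$ be its zero. Substitution gives $1.304<a<1.305$, $R_0(a)>0.227$ and $S(a)\approx0.835$.

**Theorem 2.** *In the two-dimensional taxicab model, for every $K$, a synchronized state is stable if $|\Omega\tau|<a$ and unstable if $|\Omega\tau|>a$. A stable synchronized state exists, and is then unique up to a phase shift, exactly when*

$$\big(\omega-S(a)K\big)\,\tau<a. \tag{12}$$

*In particular, there is no reentrance at any coupling.*

For $\omega=\pi/2$, the value used in [7], the boundary starts at $\tau\approx0.83$ for $K\to0$ and has the asymptote $K\approx1.88$.

*Proof.* For $a<\kappa\le\pi/2$ the mode $(1,0)$ is unstable. For $\kappa>\pi/2$ we may assume $R_0>0$ by (11), which forces $\kappa>3\pi/2$. Then $R_{(2,2)}/R_0=\kappa^4/(\kappa^2-4\pi^2)^2>1$, and the state is unstable.

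Now let $0\le\kappa<a$. We show that no root other than the phase shift lies on the imaginary axis. Write

$$C_k(z)=\int_0^2\cos(\kappa s)e^{-zs}p_k(s)\,ds,$$

where $p_k$ is the convolution of the two functions $\cos(\pi k_ju)\mathbf 1_{[0,1]}(u)$. Then $|p_k|\le p_0$ and

$$E_k(\kappa,\xi):=\operatorname{Re}\Delta_k(i\xi)=\int_0^2\cos(\kappa s)\big[p_0(s)-p_k(s)\cos\xi s\big]ds.$$

Since $2a<\pi$, this decreases strictly in $\kappa\in[0,a]$, unless $k=0$ and $\xi=0$. So $i\xi$ is not a root if

$$E_k(a,\xi)=R_0(a)-\tfrac12\big[R_k(\xi-a)+R_k(\xi+a)\big]\ge0. \tag{13}$$

We may take $\xi\ge0$. We verify (13) in cases (i)–(iv), and treat the remaining case (v) through the imaginary part.

(i) *$k=(1,0)$.* Here $p_k=\sin(\pi s)/\pi$ on $[0,2]$. By the definition of $a$,

$$\pi E_k(a,\xi)=\int_0^2f(s)(1-\cos\xi s)\,ds,\qquad f(s)=\cos(as)\sin(\pi s).$$

The function $f$ is negative only for $1<s<\pi/(2a)<1.21$. There $|f(s)|\le a\pi(0.21)^2/4<0.05$, while $f(s/2)>0.6$. Thus $4|f(s)|<\frac12f(s/2)$. Since $1-\cos\xi s\le4(1-\cos(\xi s/2))$, the interval $(1/2,\pi/(4a))$ outweighs the negative part.

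(ii) *$k=(m,m)$ with $m\ge1$.* Here $R_k(x)=(-1)^m|g_m(x)|^2\cos x$ and $|g_m|\le2/\pi$. If $\cos(\xi\pm a)$ have the same sign, their moduli sum to at most $2\cos a<1$. Otherwise at most one of $R_k(\xi\pm a)$ is positive. The subtracted term in (13) is thus at most $2/\pi^2<0.227$.

(iii) *$k=(m,n)\neq(1,0)$ with $m>n\ge0$.* On $[0,1]$,

$$p_k(s)=\frac{m\sin\pi ms-n\sin\pi ns}{\pi(m^2-n^2)},$$

and $|p_k(2-s)|=|p_k(s)|$. Hence

$$\int_0^2p_k^2\,ds=\frac{m^2+n^2}{\pi^2(m^2-n^2)^2}\le\frac5{9\pi^2},\qquad\int_0^2\cos^2(as)\,ds=1+\frac{\sin4a}{4a}<0.84.$$

By the Cauchy–Schwarz inequality, the subtracted term in (13) is below $0.218$.

(iv) *$k=0$ and $\xi\ge2\pi/3$.* We have $R_0(x)\le\cos x$ on $[0,\pi/2]$, and $R_0(x)\le1/(2x^2)$ everywhere. Also $R_0$ increases on $[\pi,3\pi/2]$. This gives the following bounds, each below $2R_0(a)>0.454$.

| Range of $\xi$ | Upper bound on $R_0(\xi-a)+R_0(\xi+a)$ |
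|---|---|
| $[2\pi/3,\,2.3]$ | $\cos0.789+R_0(3.605)<0.445$ |
| $[2.3,\,2.7]$ | $\cos0.995+R_0(4.005)<0.412$ |
| $[2.7,\,\infty)$ | $1/(2\cdot1.39^2)+1/32<0.30$ |

(v) *$k=0$ and $0<\xi\le2\pi/3$.* First, $S'(\kappa)=\int_0^2s\cos(\kappa s)p_0\,ds\ge S'(a)>0$, because

$$\frac{S'(a)}{S(a)}=\frac{1+2\cos a}{\sin a}-\frac2a>1.57-1.54.$$

Next, $\operatorname{Im}\Delta_0(i\xi)=\xi/\gamma+I$, where

$$I=\int_0^2\cos(\kappa s)\sin(\xi s)\,p_0\,ds=\tfrac12\big[S(\xi+\kappa)+S(\xi-\kappa)\big].$$

It suffices to show that $I\ge0$.

* If $\xi>2\kappa$, both arguments of $S$ lie in $[0,\pi]$, where $S\ge0$.
* If $\xi\le2\kappa\le\pi/2$, the integrand is nonnegative.
* Otherwise $\xi\le2\kappa$, and $\cos\kappa s$ changes sign once, at $s_1=\pi/(2\kappa)<2$. The function $\sin(\xi s)/s$ decreases on $(0,2]$, since $\xi s\le4\pi/3$, and is nonnegative at $s_1$. Hence $I\ge S'(\kappa)\sin(\xi s_1)/s_1\ge0$.

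The root of $\Delta_0$ at zero is simple, since $\Delta_0'(0)=1/\gamma+S'(\kappa)>0$.

Roots with $\operatorname{Re}z>0$ lie in $|z|\le2\gamma$. By the argument principle, their number is the same for all $\kappa\in[0,a)$. At $\kappa=0$ there are none, because they would satisfy $|z/\gamma+1|\le1$. This proves stability.

At $\kappa=a$ the mode $(1,0)$ is neutral. Finally, $\kappa+\gamma S(\kappa)$ is odd and increasing on $[-a,a]$, so (3) gives (12). ∎

### C. Cubic and hypercubic lattices: all reentrant windows

For $0<\kappa<2\pi$ define

$$\sigma=\frac{\kappa^2}{4\pi^2-\kappa^2},\qquad \rho=\frac{\kappa^2\cot(\kappa/2)}{\pi^2-\kappa^2}=\frac{2\kappa}{\pi^2}\prod_{n\ge1}\frac{1-\kappa^2/((2n+1)\pi)^2}{1-\kappa^2/(2n\pi)^2}.$$

Each factor has nonnegative Taylor coefficients, so $\rho$ is increasing and convex. Keeping only the factor $n=1$, with $x=\kappa^2/\pi^2$, gives

$$\frac{\rho^2}{\sigma}\ge\frac{16}{\pi^2}\,\frac{(1-x/9)^2}{1-x/4}>1.$$

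Let $\kappa_3\approx4.015$ solve $\rho^2\sigma=1$. For all $d\ge4$, let $\kappa_d\approx3.645$ solve $\rho=1$.

**Theorem 3.** *In the taxicab model with $d\ge3$, put $\varphi=\Omega\tau=d\kappa/2>0$. A synchronized state is stable at sufficiently weak coupling if $\kappa<\kappa_d$ and, for some integer $m\ge0$,*

$$2\pi m-\frac\pi2+\arctan\rho^3<\varphi<2\pi m+\frac\pi2-\arctan\rho. \tag{14}$$

*At all other $\varphi$, apart from finitely many boundary values, it is unstable for every $K$. Each $m$ contributes at most one interval. The number of reentrant windows, those with $m\ge1$, is one for $d=3$ and*

$$\left\lceil\frac{d\kappa_d}{4\pi}+\frac18\right\rceil-1\quad\text{for }d\ge4.$$

By (3), $\varphi\to\omega\tau$ as $K\to0$. On the cubic lattice the reentrant window is then approximately $5.53<\omega\tau<6.02$.

*Proof.* By (11) we may assume $R_0>0$, so that $g_0\ne0$. Put $h_n=g_n/g_0$ and $H_k=\prod_jh_{k_j}$. If $H_k$ is real, then $R_k=H_kR_0$.

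For $\kappa>2\pi$ we have $h_2>1$, so the mode $(2,0,\dots,0)$ is unstable.

For $\kappa<2\pi$ we have $h_1=-i\rho$ and $h_2=-\sigma$. The mode $(1,1,2)$ for $d=3$ has $H_k=\rho^2\sigma$. The mode $(1,1,1,1,0,\dots)$ for $d\ge4$ has $H_k=\rho^4$. These modes are unstable when $\kappa>\kappa_d$.

Now let $\kappa<\kappa_d$, so that $\sigma<1$. For even $n\ge2$ we have $h_n\in[-\sigma,0)$. For odd $n\ge3$,

$$h_n=-i\rho\,t_n,\qquad t_n=\frac{\pi^2-\kappa^2}{n^2\pi^2-\kappa^2}\in[-\sigma,1).$$

Thus $H_k=(-i\rho)^jt$, where $j$ counts the odd entries of $k$ and $t\in[-\sigma,1]$. We know that $\sigma<\rho^2$, and that either $\rho<1$, or $j\le3$ and $\rho^2\sigma<1$. It follows that:

* every real $H_k$ with $k\ne0$ is less than one;
* every imaginary $H_k$ lies on the segment from $-i\rho$ to $i\rho^3$.

The ends of this segment are attained by $(1,0,\dots)$ and $(1,1,1,0,\dots)$. Since $R_k=|g_0|^d\operatorname{Re}(e^{i\varphi}H_k)$, the hypothesis of part (b) of the Lemma is equivalent to

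$$\cos\varphi>\rho\sin\varphi\quad\text{and}\quad\cos\varphi>-\rho^3\sin\varphi.$$

These two inequalities are (14). If either is strictly reversed, part (a) of the Lemma applies.

It remains to count the windows. Convexity, together with $\rho(4.02)>1.2$ and $\rho(3\pi/2)=1.8$, gives $\rho'<0.9$ on $(0,\kappa_d]$. Also $3\rho^2/(1+\rho^6)<1.6$. Hence $(\arctan\rho^3)'<1.44<d/2$, and both $\varphi-\arctan\rho^3$ and $\varphi+\arctan\rho$ increase strictly with $\kappa$.

Each window is therefore an interval, and it is nonempty exactly when

$$2\pi m<\frac{d\kappa_d}2+\frac\pi2-\arctan\rho(\kappa_d)^3.$$

The right side is approximately $6.54$ for $d=3$, and equals $d\kappa_d/2+\pi/4$ for $d\ge4$. ∎

### D. Finite lattices

At fixed parameters, each stable or unstable state found above keeps its character on all sufficiently large lattices of $L^d$ sites.

To see this, let $C_q^L$ be the Riemann sum that replaces $C_q$, with $|q_j|\le\pi L/\ell$. The step-function approximation of the kernel has Fourier coefficients $C_q^L\prod_j(\sin x_j/x_j)$, where $x_j=q_j\ell/(2L)$. It converges in $L^1$, uniformly for bounded $z$ and $\kappa$. The product is at least $(2/\pi)^d$, and it tends to one for fixed $q$. Since $C_q\to0$ at large $q$, it follows that $C_q^L-C_q\to0$ uniformly in $q$.

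An unstable root then persists by Hurwitz's theorem. For a stable state, $R_0>0$ excludes roots with $\operatorname{Re}z\ge0$ at large $q$, and Hurwitz's theorem handles the finitely many other modes. The solution of (3) also persists, because $1+\gamma S'=\gamma\Delta_0'(0)\ne0$. On the finite lattice, linear stability with a single neutral phase direction implies local orbital asymptotic stability [14].

The order of limits matters. On a fixed taxicab lattice, all phase lags are multiples of $2\pi$ at $\kappa=\pi L$, and synchrony is stable there. This recurrence comes from the lattice spacing and moves to infinite delay as $L$ grows.

## III. CONCLUSIONS

A spread of phase lags does not by itself remove reentrance. The observation of [7] is correct for the square lattice in the large-lattice limit, at every coupling, and the stability boundary is (12). The same model is reentrant in every dimension above two. For coupling that decreases with distance, a case left open in [7], three is again the lowest dimension in which stable synchrony can recur at arbitrarily large phase lag. For the profiles $(1-r)_+^\alpha$ the exact condition is $d\ge2\alpha+3$.

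These results concern the local stability of identical oscillators. Simulations from random phases also depend on basins of attraction, so they may lose synchrony before the boundary (12) is reached. The size of the basins in the reentrant windows, and the effect of a spread of frequencies, remain to be determined.

## References

[1] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[2] J. A. Acebrón, L. L. Bonilla, C. J. Pérez Vicente, F. Ritort, and R. Spigler, Rev. Mod. Phys. **77**, 137 (2005).

[3] M. K. S. Yeung and S. H. Strogatz, Phys. Rev. Lett. **82**, 648 (1999).

[4] M. G. Earl and S. H. Strogatz, Phys. Rev. E **67**, 036204 (2003).

[5] S. M. Crook, G. B. Ermentrout, M. C. Vanier, and J. M. Bower, J. Comput. Neurosci. **4**, 161 (1997).

[6] D. H. Zanette, Phys. Rev. E **62**, 3167 (2000).

[7] K. Trojanowski and L. Longa, arXiv:1008.0494 (2010).

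[8] S.-O. Jeong, T.-W. Ko, and H.-T. Moon, Phys. Rev. Lett. **89**, 154104 (2002).

[9] G. C. Sethia, A. Sen, and F. M. Atay, Phys. Rev. E **81**, 056213 (2010).

[10] R. C. Budzinski *et al.*, Phys. Rev. Research **5**, 013159 (2023).

[11] P. Nimphius and N. Uchida, arXiv:2607.27791 (2026).

[12] A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076 (2026).

[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chaps. VIII–IX.

[14] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993), Chap. 10.
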